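\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Cm}{C_{\max}}

\title{A Short Proof of the $4/5$-Approximation for the\\ Maximum Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum traveling salesman problem (Max TSP) asks for a heaviest Hamiltonian cycle in a complete undirected graph with nonnegative edge weights. Dudycz, Marcinkowski, Paluch and Rybicki gave a $\frac45$-approximation algorithm for it, whose analysis rests on half-edges and a long enumeration of cases. We give a short, self-contained proof of their theorem. We allow certain cycles of length two in place of half-edges, and we choose the exchanged edges by one local rule. The algorithm is deterministic and takes $O(n^3)$ time for both even and odd $n$.
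\end{abstract}

\section{Introduction}

An instance of Max TSP is a complete undirected graph $G=(V,E)$ on $n$ vertices with weights $w\colon E\to\mathbb R_{\ge0}$. The goal is a tour (a Hamiltonian cycle) of maximum weight. We write $T$ for an optimal tour and $\opt$ for its weight. Any set of vertex-disjoint paths extends to a tour, so it is enough to find a heavy set of such paths.

\medskip\noindent{\bf Previous results.}
Fisher, Nemhauser and Wolsey \cite{FNW} obtained the ratio $\frac23$ from a maximum weight cycle cover, and Serdyukov \cite{Ser} reached $\frac34$ by combining the cover with a matching. Small improvements were made by Hassin and Rubinstein \cite{HR} (randomized, close to $\frac{25}{33}$) and by Chen, Okamoto and Wang \cite{COW} (close to $\frac{61}{81}$). Paluch, Mucha and M\k{a}dry \cite{PMM} achieved $\frac79$ with a second cover, computed by gadgets that break the short cycles of the first. The ratio $\frac45$ is due to Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR}. We know of no better ratio and of no other proof.

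\medskip\noindent{\bf Related work.}
Under the triangle inequality the ratio $\frac78$ is known \cite{KM}. Half-edges were introduced by Paluch, Elbassioni and van Zuylen \cite{PEZ} to simplify the $\frac23$-approximation of \cite{KLSS} for the directed problem. An approximation scheme for maximum weight triangle-free $2$-matching was found recently \cite{BGKN}. We use none of these results.

\medskip\noindent{\bf Our approach and results.}
The overall plan and most of the terminology come from \cite{DMPR}. A \emph{path-$k$-coloring} of a multigraph gives each edge one of $k$ colors so that every color class is a set of vertex-disjoint paths. Take a heaviest cycle cover $\Cm$ and a heaviest perfect matching $M$. The multigraph $G_1=2\Cm+M$ has a path-$3$-coloring unless $\Cm$ contains certain triangles and squares, called \emph{kites}. A second, relaxed cover $C_2$ that leaves every kite gives the multigraph $G_2=C_2+M$. After an exchange of edges, $G_1$ splits into three sets of paths and $G_2$ into two. Their total weight is at least $4\,\opt$. We carry out the three difficult parts of this plan differently.

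\emph{No half-edges.} Our $C_2$ is a $2$-regular multigraph, which may have a cycle of length two inside a kite. It can simply be oriented, and no rounding is needed.

\emph{One exchange rule.} We first take one arc leaving each kite out of $C_2$. Then we run Serdyukov's procedure, and only afterwards do we place the edge that the kite gives to $G_2$. This order removes the case analysis of \cite[Section 9]{DMPR} and the path-$2$-coloring algorithm of \cite[Section 8]{DMPR}.

\emph{Edge coloring.} We keep two colors available at the colored end of each pending edge of $M$. The other cycles of $\Cm$ can then be colored in any order. Contracting the kites reduces their coloring to a greedy procedure.

For odd $n$, the paper \cite{DMPR} proposes to guess an edge. We avoid guessing, which keeps the running time cubic.

\begin{theorem}\label{main}
Max TSP has a deterministic $\frac45$-approximation algorithm that runs in $O(n^3)$ time.
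\end{theorem}

We use one algorithm from the literature. An \emph{$f$-factor} of a graph is an edge set in which every vertex $v$ has degree exactly $f(v)$. In a graph with $\nu$ vertices, $m$ edges and real weights, a maximum weight $f$-factor, if one exists, can be found in time $O\big((m+\nu\log\nu)\sum_v f(v)\big)$ \cite{Gab}. We always have $\nu=O(n)$ and $f\le2$, so this is $O(n^3)$.

\section{Path-$3$-coloring outside the kites}\label{ordinary}

We assume $n\ge5$, and until Section~\ref{odd} we assume that $n$ is even. Let $\Cm$ be a maximum weight cycle cover (a $2$-factor) of $G$, and let $M$ be a maximum weight perfect matching. Then $w(\Cm)\ge\opt$ and $2w(M)\ge\opt$. The \emph{partner} of a vertex is its neighbor in $M$.

A cycle of $\Cm$ is a {\bf\em kite} if it meets only two edges of $M$. The other cycles meet at least three; they and their vertices are {\bf\em ordinary}. There are two kinds of kites.
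\begin{itemize}
\item A \emph{$3$-kite} is a triangle $pqr$ with $pq\in M$. The vertex $r$ is its \emph{foot}, and the edge of $M$ at $r$ is its \emph{tail}.
\item A \emph{$4$-kite} is a square whose vertices are matched among themselves. Of the three pairings of these vertices, the one in $M$ is heaviest. We replace the square by the two heaviest pairings, one of them in $M$, which does not decrease $w(\Cm)$. So the kite is a square $pqrs$ with $pq,rs\in M$ and
\begin{equation}\label{sigma}
w(pq)+w(rs)\ \ge\ \sigma:=w(qr)+w(sp)\ \ge\ w(pr)+w(qs).
\end{equation}
\end{itemize}
The two edges of a kite that are not in $M$ are its {\bf\em plain sides}. An edge of $G$ is \emph{inside} a kite if both its ends belong to that kite.

In a partial path-coloring, a color is {\bf\em free} at $v$ if at most one edge at $v$ has this color. Since a path has only two ends, we have the following.

\begin{fact}\label{ends}
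If color $k$ is free at three distinct vertices $x,y,y'$, then a path of color $k$ joins $x$ to at most one of $y,y'$.
\end{fact}

\begin{lemma}\label{ord}
The subgraph of $G_1=2\Cm+M$ induced by the ordinary vertices has a path-$3$-coloring in which two colors are free at every ordinary vertex that has no ordinary partner.
\end{lemma}

\begin{proof}
We add the ordinary cycles one at a time, keeping two colors free at every added vertex whose partner has not been added. Let $Z$ be the next cycle. Call a vertex of $Z$ \emph{open} if its partner is neither on $Z$ nor on an earlier cycle.

Orient $Z$. We will give a label from $\{1,2,3\}$ to each edge of $M$ that meets $Z$, and the same label to its ends on $Z$. As in \cite[Lemma 1]{DMPR}, the two copies of the arc leaving a vertex labeled $k$ get the two colors other than $k$. An edge of $M$ with no open end is colored with its label. We want three properties.
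\begin{enumerate}
\item[(a)] An edge of $M$ going to an earlier cycle is labeled with one of the two colors free there.
\item[(b)] Each open vertex is labeled differently from its predecessor on $Z$.
\item[(c)] All three labels occur.
\end{enumerate}
These properties suffice. By (c), color $k$ splits $Z$ into paths, possibly single vertices. Each has label $k$ only at its last vertex, so it meets at most one edge of $M$ of color $k$, and only at that end. With (a), no monochromatic cycle or vertex of degree three arises. By (b), two colors are free at each open vertex, namely its own label and that of its predecessor.

An edge going to an earlier cycle has two permitted labels, and (b) makes it differ from at most one other edge. Every other edge has three permitted labels and must differ from at most two edges. Hence, if three of the edges get distinct permitted labels, the labeling can be completed greedily. At least three edges of $M$ meet $Z$. So by Hall's theorem we can start in this way, unless all of them permit the same two labels, say $1$ and $2$.

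In that case every vertex of $Z$ has its partner on an earlier cycle. Pick any $v\in Z$. By Fact~\ref{ends}, it has a neighbor $v'$ on $Z$ such that no path of color $1$ joins the partners of $v$ and $v'$. Orient $Z$ so that $v'$ precedes $v$. Label $v$ with $3$, $v'$ with $1$ and all other vertices with $2$. Color as before, except that the edge of $M$ at $v$ gets color $1$. Colors $2$ and $3$ are correct for the same reason as above. In color $1$, the cycle $Z$ contributes one path from $v$ to $v'$, and it links two different earlier paths.
\end{proof}

\section{A relaxed cycle cover that leaves every kite}\label{cover}

We first give reduced weights to the two edges of $M$ in a $4$-kite. If $w(pq)\ge w(rs)$, let
\[
\bar w(rs)=\min\{w(rs),\sigma/2\},\qquad \bar w(pq)=\sigma-\bar w(rs).
\]
By \eqref{sigma}, $w(pq)$ is at least $\sigma/2$ and at least $\sigma-w(rs)$. So if $e,e'$ are the two edges in either order, then
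\begin{equation}\label{reduced}
\bar w(e)+\bar w(e')=\sigma,\qquad \bar w(e)\le w(e),\qquad \bar w(e)\le\max\{\sigma/2,\ \sigma-w(e')\}.
\end{equation}

\begin{definition}
A {\bf\em relaxed cycle cover} is a loopless $2$-regular multigraph on $V$ such that
\begin{enumerate}
\item[(i)] every edge that is not inside a kite occurs at most once;
\item[(ii)] the edges inside each kite form a matching together with at most one further edge, which is marked as {\bf\em spare};
\item[(iii)] the spare edge of a $3$-kite is not in $M$.
\end{enumerate}
Its \emph{value} $\val$ is its weight, except that a spare edge $e\in M$ counts $\bar w(e)$.
\end{definition}

A cycle of length two can only consist of a spare edge and an edge parallel to it.

\begin{lemma}\label{relax}
A relaxed cycle cover $C_2$ with $\val(C_2)\ge\opt$ can be computed in $O(n^3)$ time.
\end{lemma}

\begin{proof}
\emph{Existence.} We modify $T$ inside each kite. There its edges form a matching, a path with two edges, or a path with three edges. A matching needs no change. In a path with two edges, mark as spare an edge that is not in $M$. In a path with three edges, mark the middle edge $e$. If $e\in M$, also replace the two outer edges, which weigh at most $\sigma$, by the two edges $e,e'$ of $M$ in the kite. All degrees stay the same. By \eqref{reduced} the new value inside the kite is $w(e)+w(e')+\bar w(e)\ge w(e)+\sigma$, so nothing is lost.

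\emph{Computation.} We build a graph $G'$, using a standard device. A {\bf\em socket} of a vertex $x$ is the far end $x^\circ$ of a new path $x,x',x^\circ$, with edges of weight $0$ and $f(x')=f(x^\circ)=1$. A factor can use at most one of the further edges attached to $x^\circ$. It does so exactly when it uses $xx'$, that is, one unit of the degree of $x$.

Start from $G$ with $f\equiv2$ and delete the edges inside kites. Give each kite vertex $x$ two sockets $x_1,x_2$. For all $x\ne y$ in the same kite, add $x_1y_1$ with weight $w(xy)$. These edges represent the matching in (ii).

The second sockets represent the spare edge. For a $3$-kite, add $p_2r_2$ and $q_2r_2$ with weights $w(pr)$ and $w(qr)$. For a $4$-kite, add vertices $\alpha,\beta$ with $f(\alpha)=f(\beta)=1$, an edge $\alpha\beta$ of weight $0$, and six edges with the following weights, where $t=\bar w(pq)$:
\[
\begin{array}{c|cccc}
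 & p_2 & q_2 & r_2 & s_2\\ \hline
\alpha & t & \text{no edge} & w(qr) & w(qs)\\
\beta & \text{no edge} & 0 & w(pr)-t & w(ps)-t
\end{array}
\]
A factor either contains $\alpha\beta$ or joins $\alpha$ and $\beta$ to two distinct sockets $x_2,y_2$. The best way to do the latter has weight $w(xy)$ if $xy\notin M$, and $\bar w(pq)$ if $xy=pq$. For $xy=rs$ it has weight $\sigma-t=\bar w(rs)$, by \eqref{sigma}. Hence a maximum weight $f$-factor of $G'$ gives a relaxed cycle cover of maximum value.
\end{proof}

\section{The exchange sets and the path-$2$-coloring}\label{exchange}

Orient the cycles of $C_2$. A kite has fewer edges of $C_2$ inside it than it has vertices, so some arc leaves it. For each kite we choose one such arc, its {\bf\em exit}. The exit goes from a {\bf\em source} in the kite to a {\bf\em target} outside it. The choice is arbitrary, subject to two rules.
\begin{enumerate}
\item[(R1)] In a $3$-kite, the source is the foot only if there is no other choice.
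\item[(R2)] If a cycle of length two doubles an edge of $M$ in a $4$-kite, name the vertices so that this edge is $pq$ and $w(qr)\ge w(sp)$. The exit is then chosen on the cycle of $C_2$ through $r$, which must leave the kite.
\end{enumerate}
Let $F_2$ be the set of exits. Their targets are distinct. Moreover, \emph{no foot is both a source and a target}. Indeed, if the foot $r$ is a source, then the arcs leaving $p$ and $q$ stay inside the kite, and by (iii) one of them enters $r$.

\begin{lemma}\label{two}
We can find a set $F_1$, consisting of one plain side at the source of each kite, and two sets of vertex-disjoint paths of total weight at least
\[
\val(C_2)+w(M)+w(F_1)-w(F_2).
\]
\end{lemma}

\begin{proof}
Give color $4$ to $C_2-F_2$ and color $5$ to $M$. Call a cycle of $C_2$ \emph{cut} if it contains an exit.

\smallskip
\emph{Step 1: opening the uncut cycles.} For each uncut cycle of length at least three in turn, take three consecutive vertices $y,x,y'$. Color $5$ is free at all of them. By Fact~\ref{ends}, one of $xy,xy'$ can be recolored $5$ without closing a cycle, and we recolor it. (This is Serdyukov's step \cite{Ser}.) From each cycle of length two, delete the spare edge. Call the ends of the recolored and deleted edges {\bf\em loose}.

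Color $4$ now consists of paths of two kinds. A path from an uncut cycle has two loose ends. A path from a cut cycle has no loose vertex and exactly one source, which is its last vertex.

\smallskip
\emph{Step 2: paying for the deleted edges.} Let $e$ be a deleted spare edge. We add at least its value to color $5$.

If $e\notin M$, add $e$ itself. Color $5$ is free at both its ends. One of them is the partner of the source of the kite, and these two vertices form a whole component of color $5$. So no cycle arises.

If $e\in M$, use the names from (R2), so that $e=pq$ is a component of color $5$. If $\bar w(pq)\le\sigma/2$, add $qr$. It weighs at least $\sigma/2$, and color $5$ is free at $r$ because $r$ is on a cut cycle. Otherwise, replace $rs$ by $rq$ and $ps$. This only subdivides an edge of a path, and it gains $\sigma-w(rs)\ge\bar w(pq)$ by \eqref{reduced}.

\smallskip
\emph{Step 3: inserting $F_1$.} For each kite, with source $x$, we put one plain side $xy$ into $F_1$ and color it by the following rule.
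\begin{quote}
If $y$ can be chosen loose, choose it so and color $xy$ with $4$. Otherwise color $xy$ with $5$; and if the partner $x'$ of $x$ lies in the kite and is loose, recolor $xx'$ with $4$.
\end{quote}
Each kite adds at most one edge to color $4$, and this edge joins its source to one of its loose vertices. So degrees stay at most two. Every new edge is attached to a path from a cut cycle, and no such path receives two new edges. Hence no cycle of color $4$ arises.

Now suppose that $xy$ gets color $5$. The kite has no deleted edge in $M$, since then $y$ would be loose. So Steps 1 and 2 added color $5$ in this kite only at loose vertices, and color $5$ is free at $x$ and $y$. Just before $xy$ is added, one of the following is a whole component of color $5$:
\begin{itemize}
\item the vertex $x$, if $xx'$ was recolored;
\item the edge $xx'$, if $x'$ lies in the kite and is not loose;
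\item the edge $pq$, if $x$ is the foot, because then neither $p$ nor $q$ is loose.
\end{itemize}
This component contains exactly one end of $xy$, so no cycle arises.

Every edge of $C_2$ weighs at least its value, and Step 2 paid for the deleted edges. The weight bound follows.
\end{proof}

\section{Completing the path-$3$-coloring}\label{complete}

\begin{lemma}\label{three}
The multigraph $G_1'=G_1-F_1+F_2$ has a path-$3$-coloring.
\end{lemma}

\begin{proof}
We extend the coloring of Lemma~\ref{ord}. Every vertex has degree at most $6$ in $G_1'$: it has degree $5$ in $G_1$, it is the target of at most one exit, and a source trades an edge of $F_1$ for its exit. We call exits and tails \emph{outer edges}.

\smallskip
\emph{The inside of a kite.} Rename the vertices of each kite so that its edge in $F_1$ is $qr$ and its source is $q$ or the foot. To color the inside, choose a color, the {\bf\em key}, for the one remaining copy of $qr$. The two copies of the other plain side get the other two colors, and the three copies of each edge of $M$ get all three. Each color then forms a path through the whole kite, with the following ends:
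\[
\begin{array}{c|cc}
 & \text{key color} & \text{each other color}\\ \hline
\text{$3$-kite} & p,\ r & q,\ r\\
\text{$4$-kite} & p,\ s & q,\ r
\end{array}
\]
In particular, all three colors are free at a foot, and a foot has at most two outer edges.

Say that an exit {\bf\em hits} a kite $K$ if its target is in $K$ or is an ordinary end of the tail of $K$. An exit hits at most one kite. Repeatedly set aside a kite that is not hit by the exit of any remaining kite. The kites that remain at the end form the {\bf\em core}. Each of them is hit from the core and has only one exit, so hitting is a permutation of the core. We first color the core, ignoring the kites set aside and their outer edges. Then we put those kites back.

\smallskip
\emph{Contracting the core.} In each $3$-kite of the core, identify $p$ and $q$. This leaves a vertex, the \emph{body}, joined to the foot by a triple edge. Contract each $4$-kite of the core to a body, and join it by a triple edge to a new dummy foot. Every body and every foot has at most two outer edges.

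It is enough to path-$3$-color the contracted graph. In such a coloring, the outer edges at a body have distinct colors. If one of them ends at $p$ or $s$ (at most one does), take its color as the key. Otherwise take a color that is on none of them. By the table, all degrees are then correct, and a monochromatic cycle would give one in the contracted graph.

We treat the cycles $K_1,\dots,K_m$ of the permutation one at a time. Here the exit of $K_i$ hits $K_{i+1}$, with indices modulo $m$. (Kites are also colored along such cycles in \cite{DMPR}.)

\smallskip
\emph{Case 1: all $m$ targets are ordinary.} The $m$ tails and $m$ exits form a cyclic sequence of even length, in which consecutive edges share a kite or an ordinary vertex. By Lemma~\ref{ord}, each edge has a list of two colors free at its ordinary end. We can color from these lists so that consecutive edges differ, because even cycles are $2$-choosable \cite{ERT}. (If all lists are equal, alternate. Otherwise give some edge a color missing from the list of a neighbor, and go around greedily, ending at that neighbor.) Each $K_i$ now has two outer edges of different colors, so no monochromatic cycle passes through it.

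\smallskip
\emph{Case 2: some target is in a kite.} Renumber so that the exit of $K_m$ ends in $K_1$, and add $K_1,\dots,K_m$ in this order. When we add $K_i$, we color its triple edge and those outer edges whose far end is already present. There are at most three of these: its exit, its tail, and an exit that ends in it.

At least two colors are free at each far end, with one exception. For a body or a foot, this holds because it has at most one other outer edge. For an ordinary vertex it follows from Lemma~\ref{ord}, unless its other outer edge is already colored. That can happen only for the tail of $K_i$, when the exit of $K_{i-1}$ ends at the far end of this tail. Then one color is still free there, and $K_i$ has only two outer edges.

If possible, give the edges distinct colors, each free at its far end. Then no monochromatic cycle passes through $K_i$. By Hall's theorem this fails only if there are three edges and the same two colors, say $1$ and $2$, are the free ones at all their far ends. These far ends are then distinct, since a common one would be a body or a foot with three free colors. One end of the triple edge of $K_i$ carries one of the edges, $e_0$, and the other end carries two, $e_1$ and $e_2$. By Fact~\ref{ends}, we may assume that no path of color $1$ joins the far ends of $e_0$ and $e_1$. Color $e_0$ and $e_1$ with $1$, and $e_2$ with $2$.

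\smallskip
\emph{The kites set aside.} Undo the contractions and put these kites back in reverse order. When $K$ returns, no colored exit hits it. So the outer edges joining it to the colored part are its exit and possibly its tail.

Give the exit a color that is free at its target. One exists, since the target has at most five colored edges. If the far end of the tail is present, two colors are free there: by Lemma~\ref{ord} if it is ordinary, and because it has at most one other outer edge if it is a foot. Give the tail one of them that differs from the color of the exit. Finally, choose a key that differs from the color of the exit. The outer edges of $K$ colored so far have different colors, so no monochromatic cycle passes through $K$.
\end{proof}

\section{Summary}\label{summary}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\smallskip
{\bf\em Algorithm for even $n$}
\begin{enumerate}
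\item Compute $\Cm$ and $M$, and adjust the $4$-kites so that \eqref{sigma} holds.
\item Compute $C_2$ (Lemma~\ref{relax}), orient it, and choose the exits $F_2$.
\item Build $F_1$ and the color classes $4$ and $5$ (Lemma~\ref{two}).
\item Color $2\Cm+M-F_1+F_2$ with the colors $1,2,3$ (Lemmas~\ref{ord} and~\ref{three}).
\item Extend the heaviest of the five color classes to a tour.
\end{enumerate}
\smallskip
\end{minipage}}

\medskip
The weights of $F_1$ and $F_2$ cancel, so the five classes together weigh at least
\begin{equation}\label{total}
2w(\Cm)+2w(M)+\val(C_2)\ \ge\ 4\,\opt .
\end{equation}
The heaviest class therefore weighs at least $\frac45\opt$. The three factors are found in $O(n^3)$ time. The colorings only make greedy choices and trace $O(n)$ paths, which takes $O(n^2)$ time. This proves Theorem~\ref{main} for even $n$.

\section{Graphs with an odd number of vertices}\label{odd}

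For odd $n$, the bound on $2w(M)$ loses one edge of $T$. We recover it by adding one edge to color $5$. To make room for this edge, we exclude a family of triangles from each of the two covers.

\begin{lemma}\label{avoid}
Let $H$ be either $G$ with $f\equiv2$, or the graph $G'$ of Lemma~\ref{relax}. Let $u\in V$, and let $N$ be a matching on $V\setminus\{u\}$ such that $uv$, $uv'$ and $vv'$ are edges of $H$ for every $vv'\in N$. Call an $f$-factor \emph{$(u,N)$-admissible} if it contains none of these triangles $uvv'$. A maximum weight $(u,N)$-admissible factor can be found in $O(n^3)$ time.
\end{lemma}

\begin{proof}
We solve two instances and take the better result. In the first, for each $vv'\in N$, the edges $uv$ and $uv'$ are moved from $u$ to a common new socket of $u$. Then at most one of them can be used. In the second, for each $vv'\in N$, the edges $vu$ and $vv'$ are moved from $v$ to a new socket of $v$, and likewise at $v'$. Then $vv'$ cannot be used together with $uv$ or $uv'$. So both instances give only admissible factors.

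Conversely, an admissible factor occurs in the first instance unless it contains both $uv$ and $uv'$ for some $vv'\in N$. In that case it contains neither $vv'$ nor any other edge at $u$, so it occurs in the second instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for odd $n$]
Let $\omega$ be the weight of a lightest edge of $T$. Let $M$ be a heaviest matching with $(n-1)/2$ edges, and let $z$ be the vertex that it misses. Without its lightest edge, $T$ splits into two such matchings, so
\[
2w(M)\ge\opt-\omega .
\]

\emph{The first cover.} Multiply the weights of the edges at $z$ by $\frac54$, for this computation only, and let $\Cm$ be a heaviest $(z,M)$-admissible cycle cover. Let $zu$ be the heavier of its two edges at $z$. The tour $T$ is admissible, so $w(\Cm)+\frac12w(zu)\ge\opt+\frac12\omega$, that is,
\[
2w(\Cm)+w(zu)\ge2\,\opt+\omega .
\]
Regard $z$ as having a fictitious edge of $M$ whose other end is never added. The cycle of $\Cm$ through $z$ meets at least two real edges of $M$; for a triangle this is admissibility. So this cycle is ordinary, and neither $z$ nor $u$ is in a kite. Adjust the $4$-kites as before. Lemmas~\ref{ord} and~\ref{three} hold with the same proofs, with $z$ an open vertex.

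\emph{The second cover.} Let $u'$ be the partner of $u$. Let $N$ consist of $zu'$ and of those edges of $M-uu'$ that are not inside a kite. Obtain $C_2$ from a heaviest $(u,N)$-admissible factor of $G'$. The factor built from $T$ in Lemma~\ref{relax} is admissible, because it differs from $T$ only inside kites. Hence $\val(C_2)\ge\opt$. If $C_2$ has a triangle $uvv'$ in which $vv'$ is an edge of $M$ inside a kite, choose the exit of that kite on this triangle. This agrees with (R1) and (R2).

\emph{The extra edge.} In the proof of Lemma~\ref{two}, start color $5$ with $M+zu$ in place of $M$. The only vertex at which color $5$ is not free is $u$. If the cycle of $C_2$ through $u$ is uncut, treat it first in Step 1. If its length is at least four, it has three consecutive vertices other than $u$, and we proceed as before. If it is a triangle $uvv'$, then $vv'\notin M$ and $vv'\ne zu'$, by the preceding paragraph. So no path of color $5$ joins $v$ and $v'$, and we recolor $vv'$. The rest of the proof is unchanged, since $z$ and $u$ are ordinary.

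The five classes now weigh at least
\[
2w(\Cm)+w(zu)+2w(M)+\val(C_2)\ \ge\ (2\,\opt+\omega)+(\opt-\omega)+\opt\ =\ 4\,\opt .
\]
We computed five factors, so the running time is again $O(n^3)$.
\end{proof}

\end{document}
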